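# A short proof of the Navier–Stokes–Fourier limit of generalized hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Yong and Zhu proved that their hyperbolic generalized hydrodynamics approximates any smooth Navier–Stokes–Fourier flow to order $\varepsilon^2$ in $H^s$. We give a short proof. A change of unknowns turns the model into an explicit symmetric system with no negative powers of $\varepsilon$, whose $\varepsilon=0$ case is the Navier–Stokes–Fourier system. One energy inequality and the linear Gronwall lemma then suffice. The same inequality also covers initial data that produce an initial layer.

## 1. Introduction

### The model

Let $\Omega$ be $\mathbb R^d$ or a torus. The unknowns are the density $\rho=1/\nu$, the velocity $v$, the specific energy $e=u+|v|^2/2$, and $z=(w,c)\in\mathbb Y:=\mathbb R^d\times\mathrm{Sym}_d$. Symmetric matrices carry the Frobenius inner product. We write $U=(\rho,\rho v,\rho e)$.

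The model is specified by a smooth entropy $S(\nu,u,z)$ and a smooth matrix $M(\nu,u,z)$ acting on $\mathbb Y$. Both are defined on an open convex set $\mathbb G\subset\{\nu>0\}$. Put
$$
(a,\beta,\zeta)=(S_\nu,S_u,S_z),\qquad Y=(q,\sigma)=\zeta/\varepsilon,\qquad \Pi=(aI+\sigma)/\beta .
$$
The generalized hydrodynamic system is
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho v)=0,\\
&\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v+\Pi)=0,\\
&\partial_t(\rho e)+\operatorname{div}(\rho ev+\Pi v+q)=0,\\
&\varepsilon\big[\partial_t(\rho z)+\operatorname{div}(\rho v\otimes z)\big]+(\nabla\beta,-\operatorname{sym}\nabla v)=M(\nu,u,\varepsilon z)\,Y .
\end{aligned}\tag{1}
$$
This is system (4.1) of [1], with $\varepsilon_1=\varepsilon_2=\varepsilon$ as there. The quantities called $\theta,\pi,\mathbf q,\boldsymbol\tau$ in that system are our $1/\beta,\ a/\beta,\ \varepsilon q,\ \varepsilon\sigma/\beta$.

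The hypotheses are those of [1] (Postulate I′ and Assumptions 4.1 and 4.2).

**(H1)** $S$ is strictly concave, in the sense that $D^2S<0$. Moreover $S_u>0$, and $y\cdot My>0$ for $y\ne0$.

**(H2)** At every *equilibrium*, meaning a state with $S_z=0$, we have
$$
z=0,\qquad S=S^{eq}(\nu,u),\qquad M^{-1}=\operatorname{diag}(\lambda T^2I,\ T^{-1}\mathsf D).
$$

Here $dS^{eq}=T^{-1}(du+p\,d\nu)$ and $\mathsf Dc=\xi\,(c-\frac1d(\operatorname{tr}c)I)+\kappa(\operatorname{tr}c)I$, with constants $\lambda,\xi,\kappa>0$. By the implicit function theorem, the equilibrium values of $(\nu,u)$ form an open set. Hence $\beta=1/T$ and $a=p/T$ at equilibria.

The Navier–Stokes–Fourier (NSF) system consists of the first three equations of (1) with
$$q=-\lambda\nabla T,\qquad \Pi=pI-\mathsf D\operatorname{sym}\nabla v.$$

We write $\|\cdot\|_k$ for the $H^k(\Omega)$ norm. On $\mathbb R^d$, as usual, Sobolev regularity and norms of state variables refer to their difference from a fixed constant equilibrium state.

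### The theorem

**Theorem 1** (Yang–Yong–Zhu). *Assume (H1) and (H2), and let $s>d/2+1$ be an integer. Let*
$$(\bar\rho,\bar v,\bar e)\in C([0,t_*];H^{s+2})\cap C^1([0,t_*];H^{s+1}),\qquad t_*<\infty,$$
*solve the NSF system, with values in the set of equilibrium states. Put $\bar Y=(-\lambda\nabla\bar T,\,-\bar T^{-1}\mathsf D\operatorname{sym}\nabla\bar v)$. Suppose the initial data for (1) satisfy*
$$
\|U^\varepsilon(0)-\bar U(0)\|_s=O(\varepsilon^2),\qquad \|\zeta^\varepsilon(0)-\varepsilon\bar Y(0)\|_s=O(\varepsilon^2).\tag{2}
$$
*Then there are $\varepsilon_0,K>0$ such that, for $\varepsilon\le\varepsilon_0$, system (1) has a unique classical solution $(U^\varepsilon,\rho^\varepsilon z^\varepsilon)\in C([0,t_*];H^s)$, and*
$$
\sup_{[0,t_*]}\big(\|U^\varepsilon-\bar U\|_s+\|\zeta^\varepsilon-\varepsilon\bar Y\|_s\big)\le K\varepsilon^2.\tag{3}
$$

This is the main theorem of [1], Theorem 4.3, in the stronger form of Theorem 7.2 there. That form requires $H^{s+2}$ instead of $H^{s+3}$, and it also estimates $\zeta$.

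The statement of Theorem 4.3 mentions only the first condition in (2). The second is imposed in Theorem 7.2, from which Theorem 4.3 is deduced, and it is used after (8.10) in [1]. In Section 6 we show that it can be weakened, but that the theorem is false if it is omitted.

### Previous work

I know of no proof of Theorem 1 other than the one in [1]. Limits of this kind for particular constitutive laws were proved by Yong [2], Peng [3], and recently Chen, Wang, Zhang and Zhao [4]. The last two papers include initial layers.

General theories of parabolic relaxation limits are due to Lattanzio and Yong [5] and to Peng and Wasiolek [6]. As noted in [1], they do not fully cover (1). A more recent general theorem, quoted in [7, Theorem 2.1], gives an error $O(\varepsilon)$ on some time interval independent of $\varepsilon$.

### What is new

We use the unknown $W=(v,S_\nu,S_u,S_z/\varepsilon)$. It removes the singular coefficients before any estimate is made, and it shortens each stage of the proof.

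| In [1] | Here |
|---|---|
| Convexity in conserved variables, entropy-flux identities, and a normal form with a Schur-complement symmetrizer (Section 5, Appendix II) | The visibly symmetric equations (4) |
| Maxwell iteration and a residual lemma (Section 7) | NSF is the case $\varepsilon=0$, and Taylor's formula gives the residual |
| Six groups of estimates with factors $\varepsilon^{-1}$ and $\varepsilon^{-2}$, (8.3)–(8.8) | One bound for the whole system and one for its last row |
| Induction on derivatives, a nonlinear Gronwall lemma, and a convergence–stability lemma | A weighted sum, the linear Gronwall lemma, and ordinary continuation |

Symmetrization by entropy variables goes back to Godunov [8] and, for relaxed viscous fluids, to Ruggeri [9]. For Ruggeri's model linearized at a constant state, a form with $\varepsilon$ only in front of the time derivative appears in [10]. The contribution here is such a form for the nonlinear system (1), with general $S$ and $M$, and the short stability proof that it permits.

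Sections 3–5 contain the whole proof of Theorem 1. Section 6 contains two complements that are not in [1].

## 2. Standard tools

We use two textbook facts; see [11, Chapter 2] and [12, Chapter 10 and Appendix C]. Throughout, constants are independent of $t$ and of small $\varepsilon$, and $\|\cdot\|_{-1}:=0$.

**(T1) Sobolev calculus.** $H^s$ is an algebra and embeds in $W^{1,\infty}$. Let $\varphi$ be smooth near a compact set $\mathcal K$. Let $V,V'$ range over a bounded subset of $H^s$, with all segments $[V(x),V'(x)]$ in $\mathcal K$. Then, for $0\le k\le s$ and $|\alpha|\le s$,
$$
\|\varphi(V)\psi\|_k\le C\|\psi\|_k,\qquad
\|[\partial^\alpha,\varphi(V)]\psi\|_0\le C\|\psi\|_{|\alpha|-1},
$$
$$
\|\varphi(V)-\varphi(V')\|_s\le C\|V-V'\|_s .
$$
The constant depends on $\varphi$ only through bounds on finitely many derivatives.

**(T2) Symmetric hyperbolic systems.** Consider a quasilinear symmetric hyperbolic system with smooth coefficients and source. For $H^s$ data with values in a compact subset of the state space, it has a unique local solution in $C_tH^s\cap C^1_tH^{s-1}$. This solution continues as long as it stays bounded in $H^s$ and within a compact subset of the state space. The usual $L^2$ energy identity holds for $C_tL^2$ solutions of linear symmetric systems with Lipschitz coefficients and $L^2$ right-hand side (Friedrichs' lemma).

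## 3. The change of unknowns

By (H1), $\nabla S$ is a diffeomorphism of $\mathbb G$ onto an open set. We may therefore regard $(\nu,u,z)$ as functions of $(a,\beta,\zeta)$. Their Jacobian is $-G$, where $G=-(D^2S)^{-1}$ is symmetric and positive definite. Set
$$
X=(v,a,\beta),\qquad W=(X,Y),\qquad \Lambda=\operatorname{diag}(I,\varepsilon I),
$$
so that $\Lambda W=(X,\zeta)$. Define the symmetric positive definite matrix
$$
A(X,\zeta)=\rho\operatorname{diag}(\beta I_d,\,G).
$$
Subscripts $X$ and $Y$ will denote components and blocks.

Let $D_t=\partial_t+v\cdot\nabla$ and $M^\varepsilon=M(\nu,u,\varepsilon z)$. Since $\beta\operatorname{div}\Pi=\nabla a+\operatorname{div}\sigma-\Pi\nabla\beta$, the nonconservative form of (1) is
$$
\begin{aligned}
\rho\beta D_tv\ &+\nabla a+\operatorname{div}\sigma-\Pi\nabla\beta=0,\\
-\rho D_t\nu\ &+\operatorname{div}v=0,\\
-\rho D_tu\ &-\Pi:\nabla v-\operatorname{div}q=0,\\
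-\varepsilon\rho D_tz\ &+(-\nabla\beta,\operatorname{sym}\nabla v)+M^\varepsilon Y=0 .
\end{aligned}\tag{4}
$$
By the chain rule, the first column is $A^\varepsilon D_tW$, where
$$A^\varepsilon=\Lambda A(\Lambda W)\Lambda .$$

The other derivative terms have the form $\sum_j\hat B_j(W)\partial_jW$ and **do not contain $\varepsilon$**. They come in four mutually transposed pairs. Explicitly, $\sum_j n_j\hat B_j$ is the symmetric matrix of the quadratic form
$$
W'\mapsto2\,\big(a'\,v'\cdot n+v'\cdot\sigma'n-\beta'\,v'\cdot\Pi n-\beta'\,q'\cdot n\big).
$$
With $B_j=v_jA^\varepsilon+\hat B_j$, system (1) is thus equivalent to the symmetric hyperbolic system
$$
\Phi_\varepsilon(W):=A^\varepsilon\partial_tW+\sum_jB_j\partial_jW+(0,M^\varepsilon Y)=0.\tag{5}
$$

These equations also make sense at $\varepsilon=0$. There $\zeta=0$, so the state is an equilibrium. By (H2), the last line of (4) becomes $Y=(-\lambda\nabla T,-T^{-1}\mathsf D\operatorname{sym}\nabla v)$, and the other lines become the NSF system. Hence
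$$
\Phi_0(\bar W)=0,\qquad\text{where }\ \bar W=(\bar X,\bar Y),\quad \bar X=(\bar v,\bar p/\bar T,1/\bar T).\tag{6}
$$

Let $\mathcal X$ be the open set of $X$ with $(a,\beta,0)\in\nabla S(\mathbb G)$. Call a function of $(W,\varepsilon)$ *regular* if it is smooth near $\mathcal X\times\mathbb Y\times\{0\}$. On compact subsets of $\mathcal X\times\mathbb Y$, (T1) applies to regular functions uniformly for small $\varepsilon$. All coefficients of (5) are regular.

**Lemma 2.**

(a) *There are regular $\tilde A,\tilde M,\tilde U$ such that*
$$A^\varepsilon=A^0(X)+\varepsilon^2\tilde A,\qquad M^\varepsilon=M^0(X)+\varepsilon^2\tilde M,\qquad U(X,\varepsilon Y)=U(X,0)+\varepsilon^2\tilde U.$$

(b) *$A^\varepsilon=P\Lambda^2$, where $P$ and $P^{-1}$ are regular.*

(c) *The $Y$-row of $\Phi_\varepsilon(W)$ is*
$$
\varepsilon A_{YX}\partial_tX+\varepsilon^2A_{YY}\partial_tY+\sum_j\Theta_j\partial_j(\Lambda W)+M^\varepsilon Y,
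$$
*where $A_{YX},A_{YY},\Theta_j,M^\varepsilon$ are smooth functions of $(\Lambda W,\varepsilon)$.*

*Proof.* By (H2), $z(a,\beta,0)=0$. So $\partial z/\partial(a,\beta)=0$ at $\zeta=0$. Since $G$ is symmetric, also $\partial(\nu,u)/\partial\zeta=0$ there. Differentiating the latter identity in $(a,\beta)$, we find that
$$
A_{XY}=0,\qquad \partial_\zeta(\nu,u)=0,\qquad\partial_\zeta A_{XX}=0\qquad\text{at }\zeta=0 .
$$
Consequently $A^\varepsilon$, $M^\varepsilon$ and $U(X,\varepsilon Y)$ have zero $\varepsilon$-derivative at $\varepsilon=0$. Taylor's formula gives (a).

For (b), take
$$
P=\Lambda A(\Lambda W)\Lambda^{-1}=\begin{pmatrix}A_{XX}&\varepsilon^{-1}A_{XY}\\ \varepsilon A_{YX}&A_{YY}\end{pmatrix}.
$$
This is regular because $A_{XY}(X,0)=0$. Its inverse is regular because $\det P=\det A(\Lambda W)>0$.

Part (c) is the last line of (4), since $(-\nabla\beta,\operatorname{sym}\nabla v)$ has constant coefficients and involves only $X$. ∎

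## 4. The stability estimate

For Theorem 1 we need the next result only for $Z=\bar W$, where $R$ is $O(\varepsilon^2)$ uniformly in time. The general form will be used in Section 6.

**Proposition 3.** *Let $Z=Z^\varepsilon\in C([0,t_*];H^{s+1})\cap C^1([0,t_*];H^s)$ take values in a fixed compact subset of $\mathcal X\times\mathbb Y$, and let $R=\Phi_\varepsilon(Z)$. Assume that*
$$
\|Z\|_{s+1}+\|\Lambda^2\partial_tZ\|_s\le C\tag{7}
$$
*and that*
$$
h:=1+\varepsilon^{-2}\|R\|_s+\varepsilon^{-4}\|R_Y\|_s^2\quad\text{satisfies}\quad\int_0^{t_*}h\,dt\le C.\tag{8}
$$
*If $\|\Lambda(W-Z)(0)\|_s=O(\varepsilon^2)$, then for small $\varepsilon$ the solution $W$ of (5) exists on $[0,t_*]$, and*
$$\sup_{[0,t_*]}\|\Lambda(W-Z)\|_s=O(\varepsilon^2).$$

*Proof.* Let $E=W-Z$. Fix $\delta>0$ so small that $\|E\|_s\le\delta$ keeps the segments $[Z,W]$ in a fixed compact subset of $\mathcal X\times\mathbb Y$. Initially $\|E\|_s=O(\varepsilon)$, so (T2) gives a local solution.

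We work on any interval $[0,t_1]\subset[0,t_*]$ on which $W$ exists and $\|E\|_s\le\delta$. There (T1) applies with constants independent of $\varepsilon$ and $t_1$. Put
$$
N=\|\Lambda E\|_s,\qquad f=\|E\|_s+\|R\|_s,\qquad g=N+\|R_Y\|_s+\varepsilon\|R\|_s ,
$$
and note that $\varepsilon f\le g$. We shall use $f$ to bound the whole system and $g$ to bound its $Y$-row.

**Step 1: subtract.** Write $\Delta\varphi=\varphi(W)-\varphi(Z)$. With the coefficients on the left evaluated at $W$,
$$
P\Lambda^2\partial_tE+\sum_jB_j\partial_jE+(0,M^\varepsilon E_Y)=F,\tag{9}
$$
where
$$
F=-R-(\Delta P)\Lambda^2\partial_tZ-\sum_j(\Delta B_j)\partial_jZ-\big(0,(\Delta M^\varepsilon)Z_Y\big).
$$
By (T1), each coefficient difference is $O(\|E\|_s)$ in $H^s$. Those in the $Y$-row are $O(N)$, by Lemma 2(c). Hence (7) gives
$$
\|F\|_s\le Cf,\qquad\|F_Y\|_s\le Cg.\tag{10}
$$

Multiplying (9) by $P^{-1}$ gives the first bound below, and in particular $\varepsilon\|\partial_tE_X\|_{s-1}\le Cg$. Solving the $Y$-row of (9) for $\varepsilon^2\partial_tE_Y$, using Lemma 2(c), then gives the second:
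$$
\|\Lambda^2\partial_tE\|_{s-1}\le Cf,\qquad
\|\varepsilon^2\partial_tE_Y\|_k\le C(g+\|E_Y\|_k)\quad(0\le k\le s-1).\tag{11}
$$

**Step 2: differentiate.** For $|\alpha|\le s$, the function $E^\alpha=\partial^\alpha E$ solves (9) with right-hand side
$$
F^\alpha=\partial^\alpha F-[\partial^\alpha,P]\Lambda^2\partial_tE-\sum_j[\partial^\alpha,B_j]\partial_jE-\big(0,[\partial^\alpha,M^\varepsilon]E_Y\big).
$$
By Lemma 2(c), the commutators in the $Y$-row act only on $\varepsilon\partial_tE_X$, $\varepsilon^2\partial_tE_Y$, $\partial_j\Lambda E$ and $E_Y$. So (T1), (10) and (11) give
$$
\|F^\alpha\|_0\le Cf,\qquad\|F_Y^\alpha\|_0\le C\big(g+\|E_Y\|_{|\alpha|-1}\big).\tag{12}
$$

**Step 3: the energy identity.** Let $Q=\partial_tA^\varepsilon+\sum_j\partial_jB_j$. By symmetry,
$$
\frac d{dt}\int E^\alpha\cdot A^\varepsilon E^\alpha+2\int E_Y^\alpha\cdot M^\varepsilon E^\alpha_Y=\int E^\alpha\cdot QE^\alpha+2\int E^\alpha\cdot F^\alpha .
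$$
By (5) and Lemma 2(b), $\partial_tX$ and $\varepsilon^2\partial_tY$ are bounded pointwise. So $Q$ is bounded, by Lemma 2(a). Moreover
$$
Q_{YY}=\varepsilon^2\Big(\partial_t\big[A_{YY}(X,\varepsilon Y)\big]+\sum_j\partial_j\big[v_jA_{YY}(X,\varepsilon Y)\big]\Big)=O(\varepsilon).
$$
Therefore $|E^\alpha\cdot QE^\alpha|\le C|\Lambda E^\alpha||E^\alpha|$. Together with (12), this bounds the right-hand side of the identity by
$$CNf+C\|E_Y^\alpha\|_0\big(g+\|E_Y\|_{|\alpha|-1}\big).$$
Since $M^\varepsilon$ is uniformly positive, Young's inequality gives, for some $c_0>0$,
$$
\frac d{dt}\int E^\alpha\cdot A^\varepsilon E^\alpha+c_0\|E_Y^\alpha\|_0^2\le C\big(Nf+g^2+\|E_Y\|_{|\alpha|-1}^2\big).\tag{13}
$$

**Step 4: sum.** For $0<\mu\le1$ we have, with $C$ independent of $\mu$,
$$
\sum_{|\alpha|\le s}\mu^{|\alpha|}\|E_Y\|^2_{|\alpha|-1}\le C\mu\sum_{|\alpha|\le s}\mu^{|\alpha|}\|E_Y^\alpha\|_0^2 .
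$$
Sum (13) with weights $\mu^{|\alpha|}$, and fix $\mu$ so small that the last term is absorbed on the left. The energy
$$
\mathcal E=\sum_{|\alpha|\le s}\mu^{|\alpha|}\int\Lambda E^\alpha\cdot A(\Lambda W)\,\Lambda E^\alpha
$$
is uniformly equivalent to $N^2$, and for some $c_1>0$ it satisfies
$$
\mathcal E'+c_1\|E_Y\|_s^2\le C(Nf+g^2)\le CN\|E_Y\|_s+Ch\,(N^2+\varepsilon^4).
$$
The last inequality uses $N\|R\|_s\le h\varepsilon^2N$, $\|R_Y\|_s^2\le h\varepsilon^4$ and $\varepsilon^2\|R\|_s^2\le Ch\varepsilon^4$. The third of these holds because $\|R\|_s\le C$, by (7) and Lemma 2(b).

Young's inequality now yields
$$
\mathcal E'\le Ch\,(\mathcal E+\varepsilon^4).
$$
By (8) and Gronwall's lemma, $N\le C\varepsilon^2$ on $[0,t_1]$. Hence $\|E\|_s\le N/\varepsilon\le C\varepsilon\le\delta/2$ for small $\varepsilon$, independently of $t_1$. By continuity and (T2), the solution and this bound extend to $[0,t_*]$. ∎

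## 5. Proof of Theorem 1

Take $Z=\bar W$. It is independent of $\varepsilon$, lies in $C_tH^{s+1}\cap C^1_tH^s$, and takes values in a compact subset of $\mathcal X\times\mathbb Y$. In particular (7) holds. By (6) and Lemma 2(a),
$$
R=\Phi_\varepsilon(\bar W)-\Phi_0(\bar W)=\varepsilon^2\Big(\tilde A\,(\partial_t+\bar v\cdot\nabla)\bar W+(0,\tilde M\bar Y)\Big).
$$
This is $O(\varepsilon^2)$ in $H^s$, so $h$ is bounded and (8) holds.

It remains to return to the original variables. Since $S_{zz}<0$ and $\mathbb G$ is convex, $(\nu,u,z)\mapsto(\nu,u,\zeta)$ is a diffeomorphism onto an open set. Hence so is $\Psi:(X,\zeta)\mapsto(U,\zeta)$, and $\Psi$ does not depend on $\varepsilon$.

For any $Z=(\bar X,Z_Y)$ with $Z_Y$ bounded in $H^s$, Lemma 2(a) gives $\Psi(\Lambda Z)=(\bar U,\varepsilon Z_Y)+O(\varepsilon^2)$ in $H^s$. Applying (T1) to $\Psi$ and $\Psi^{-1}$, we obtain
$$
\|\Lambda(W-Z)\|_s=O(\varepsilon^2)\iff\|U-\bar U\|_s+\|\zeta-\varepsilon Z_Y\|_s=O(\varepsilon^2).\tag{14}
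$$
Thus (2) is the initial hypothesis of Proposition 3, and (3) is its conclusion. Uniqueness and continuity in $H^s$ follow from (T2), since all the changes of variables are smooth. ∎

## 6. Complements on the initial data

### Unprepared fluxes

The initial heat flux and stress need not be close to their NSF values.

**Theorem 4.** *In (2), replace $\bar Y(0)$ by any family $Y_0^\varepsilon$ bounded in $H^{s+1}$. Then Theorem 1 remains true with $\bar Y$ in (3) replaced by $\bar Y+L$, where $\|L(t)\|_{s+1}\le C\exp(-\gamma t/\varepsilon^2)$ for some $\gamma>0$. In particular, $\sup_{[0,t_*]}\|U^\varepsilon-\bar U\|_s\le K\varepsilon^2$.*

This includes the equilibrium data $z^\varepsilon(0)=0$.

*Proof.* We add the usual exponential layer. Put $\Gamma(X)=A_{YY}(X,0)^{-1}M^0(X)$ and
$$
L(t)=\exp\!\big(-t\varepsilon^{-2}\,\Gamma(\bar X(0))\big)\,\big(Y_0^\varepsilon-\bar Y(0)\big),\qquad Z=(\bar X,\bar Y+L).
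$$
Along solutions of $y'=-\Gamma y$, the derivative of $y\cdot A_{YY}y$ is $-2y\cdot M^0y$. So $|\exp(-\tau\Gamma(X))|\le C\exp(-2\gamma\tau)$ for some $\gamma>0$, uniformly for $X$ in a compact set. By Duhamel's formula, the $X$-derivatives of this matrix obey the same bound up to polynomial factors in $\tau$. Thus (T1), with $s+1$ in place of $s$, gives
$$
\|L\|_{s+1}+\varepsilon^2\|\partial_tL\|_{s+1}\le C\ell,\qquad \ell:=\exp(-\gamma t/\varepsilon^2).
$$
This proves (7). By Lemma 2(b) and (T1), it also gives $\|\Phi_\varepsilon(Z)-\Phi_\varepsilon(\bar W)\|_s\le C\ell$. Therefore
$$\|R\|_s\le C(\varepsilon^2+\ell).$$

For the $Y$-row, (6) and Lemma 2(a) give
$$
R_Y=A_{YY}(\Lambda Z)\,\varepsilon^2\partial_tL+M^0(\bar X)L+O(\varepsilon^2)\quad\text{in }H^s .
$$
The first two terms cancel if their coefficients are frozen at $(\bar X(0),0)$. Freezing changes the coefficients by $O(\varepsilon+t)$ in $H^s$. Since $t\ell\le C\varepsilon^2$, we get
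$$\|R_Y\|_s\le C(\varepsilon^2+\varepsilon\ell).$$
So $h\le C(1+\varepsilon^{-2}\ell)$, which proves (8). Proposition 3 and (14) complete the proof. ∎

### Some condition on $z^\varepsilon(0)$ is necessary

Theorem 4 allows $z^\varepsilon(0)$ of size $O(\varepsilon)$. The following example shows that this order cannot be enlarged.

Take $\Omega=\mathbb R/2\pi\mathbb Z$, $\lambda=\kappa=1$, and
$$
S=\log\nu+\log u-\tfrac12|z|^2,\qquad M=\operatorname{diag}(u^{-2},u).
$$
Then (H1) and (H2) hold, and $\bar U=(1,0,1)$ solves the NSF system. Choose the data
$$
U^\varepsilon(0)=\bar U,\qquad z^\varepsilon(0)=(b_\varepsilon\sin x,\,0),\qquad 0<b_\varepsilon\le1,\quad b_\varepsilon/\varepsilon\to\infty .
$$

Suppose that solutions exist with $\sup_{[0,t_*]}\|U^\varepsilon-\bar U\|_s=O(\varepsilon^2)$. Then $\rho-1$, $v$ and $u-1$ are $O(\varepsilon^2)$ in $C^1(\Omega)$, and the last equation of (1) reads
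$$\rho D_tz=-\varepsilon^{-2}Mz+O(\varepsilon).$$
Integrating along particle paths shows that $z$ is bounded. It follows that $D_tw=-\varepsilon^{-2}w+O(1)$. Particles move by $O(\varepsilon^2)$, so
$$
w=b_\varepsilon\exp(-t/\varepsilon^2)\sin x+O(\varepsilon^2).
$$

The energy flux is $(\rho e+\Pi)v+q=-w/\varepsilon+O(\varepsilon)$. Testing the energy equation against $\cos x$ over $0\le t\le\varepsilon^2$ gives
$$
\int_\Omega(\rho e)(x,\varepsilon^2)\cos x\,dx=\pi\big(1-\exp(-1)\big)\,\varepsilon b_\varepsilon+O(\varepsilon^3).
$$
The left side is $O(\varepsilon^2)$ by assumption, and the right side is not. This contradiction shows that the first condition in (2) alone does not imply the $O(\varepsilon^2)$ estimate for $U^\varepsilon$.
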